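\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Time Scales for Variable Coefficient mKdV Solitary Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for how long a solitary wave keeps its shape under the equation $\dt u=-\dx(\dx^2u+u^3-bu)$, where $b=b_0(ht,hx)$ is of size one and $h\ll1$. For arbitrary $b_0$, the $H^1$ fluctuation stays almost as small as $h^2$ up to times of order $h^{-1}\log^2(1/h)/\log\log(1/h)$, which is beyond the Ehrenfest time. For stationary positive $b_0$ and an initial perturbation of size $\epsilon_0$, the fluctuation is $O(\epsilon_0+h^2+h^3t^{1/2})$ up to times of order $h^{-6}$. We prove that both time scales are optimal. In particular, an exact solitary wave need not remain close to the solitary wave manifold for times $h^{-\infty}$. For a single wave, this answers a question of Holmer, Perelman and Zworski in the negative.
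\end{abstract}

\section{Introduction}

This paper concerns the modified Korteweg--de Vries (mKdV) equation with a slowly varying coefficient,
\begin{equation}\label{bkdv}
\dt u=-\dx\left(\dx^2u+u^3-b(t,x)u\right),\qquad b(t,x)=b_0(ht,hx),\qquad 0<h\ll1 .
\end{equation}
For $b=0$ it has the solitary waves $Q_c(x-a-ct)$, where $Q_c(y)=\sqrt{2c}\,\sech(\sqrt c\,y)$. The coefficient is not small, and in a time $1/h$ it changes $c$ by an amount of order one. We ask how long a solution that starts near a solitary wave remains near the family of such waves. Throughout, $\ell:=\log(1/h)$.

Dejak and Jonsson \cite{DJ} treated this problem by the Hamiltonian reduction of Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}. In the scaling \eqref{bkdv}, and for an initial perturbation of size $\epsilon_0$, their theorem bounds the $H^1$ fluctuation by $O(\epsilon_0+h)$ for $t\le C/h$. The best bound known to us is $Ch^2e^{Cht}$, for exact solitary wave data and up to the Ehrenfest time $\delta h^{-1}\ell$. It is due to Holmer, Perelman and Zworski \cite{HPZ}, who treat double solitons and note that the single wave case follows from the method of Holmer and Zworski \cite{HZ}. In Remark 2 after their theorem they state the expectation that, with modified equations for the parameters, the solution stays near a soliton profile for much longer, and they ask about times $h^{-\infty}$. Holmer \cite{Ho17} has announced a construction of distorted soliton manifolds to any order, valid on a dynamically relevant time scale.

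For the quadratic nonlinearity see Dejak and Sigal \cite{DS} and Holmer \cite{Ho11}. Mu\~noz \cite{Mu1,Mu2} describes for all time the passage of a wave through one monotone transition in the coefficient of the nonlinearity, and bounds the resulting defect from below. Holmer and Malik \cite{HM} recently obtained upper bounds up to the Ehrenfest time for gray solitons, and lower bounds on the emitted radiation.

We find two time scales. For every coefficient the wave persists up to times of order $h^{-1}\ell^2/\log\ell$. The reason is that the linear flow, which can grow like $e^{Cht}$ in $L^2$ over long intervals, grows much more slowly in a norm of order $-1/2$. If the coefficient is stationary and positive, the wave persists up to times of order $h^{-6}$. Here the limit is set by the following effect. The integral of $Q_c$ does not depend on $c$, but the integral of the distorted wave does vary, at order $h^2$. The wave therefore leaves behind a shelf of height $h^3$, and the $L^2$ norm of the shelf grows like $h^3t^{1/2}$. We show that neither time scale can be improved.

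Several ingredients come from earlier work. The second order correction of the profile is the device of \cite{HZ,HPZ}. Near the wave we use the linear decay estimate of Pego and Weinstein \cite{PW}. To admit arbitrary $H^1$ perturbations we split off a small solution, as in Mizumachi \cite{Mi} and Mizumachi and Tzvetkov \cite{MT}. The flux identities are of the type used by Kato \cite{Ka} and by Martel and Merle \cite{MM}. Shelves are familiar from formal perturbation theory \cite{KN}, and lower bounds are derived from fluxes in \cite{HM}. The instability that limits the first time scale is known in physics as the black hole laser \cite{CJ,CP}; see \cite{CW} for the KdV model of a horizon. We prove the version of it that we need.

\section{Preliminaries, Assumptions, Main Results}

We assume that $b_0$ is smooth and real, and that it is bounded together with each of its derivatives. Equation \eqref{bkdv} is then globally well-posed in $H^k(\R)$ for every $k\ge1$ \cite[Appendix A]{HPZ}. Its Hamiltonian form is $\dt u=\dx H_b'(u)$, where
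\[
H_b(u):=\int e(u)\,dx,\qquad e(u):=\tfrac12u_x^2+\tfrac12bu^2-\tfrac14u^4,\qquad
\frac{d}{dt}H_b(u)=\frac12\int b_tu^2\,dx .
\]
Let $Q_{ca}:=Q_c(\cdot-a)$ and $M_s:=\{Q_{ca}\,|\,c>0,\ a\in\R\}$. Distances to $M_s$ are measured in $H^1$, and $\|\cdot\|$ and $\ip\cdot\cdot$ refer to $L^2$. Near $M_s$ we use the symplectically orthogonal decomposition of \cite{DJ},
\begin{equation}\label{decomp}
u=Q_{ca}+\xi,\qquad \ip{\xi}{Q_{ca}}=\ip{\xi}{(x-a)Q_{ca}}=0 .
\end{equation}
We write the equations for the parameters as
\begin{equation}\label{ode}
\dot a=c-b(t,a)+\frac{\pi^2}{24c}\,b_{xx}(t,a)+Z_1,\qquad \dot c=2c\,b_x(t,a)+Z_2 ,
\end{equation}
which defines the remainder $Z=(Z_1,Z_2)$. Given $c_0>0$ and $a_0\in\R$, we set
\[
\epsilon_0:=\|u(0)-Q_{c_0a_0}\|_{H^1},\qquad T_h:=\frac{\ell^2}{h\log\ell}.
\]
The constants below do not depend on $h$, $a_0$ or $u(0)$.

\begin{thm}\label{thm1}
Let $I\subset(0,\infty)$ be a compact interval with $c_0$ in its interior. There are $C,\delta,h_0>0$ with the following property. If $h\le h_0$ and $\epsilon_0\le h^2$, then for $0\le t\le\delta T_h$, and for as long as $c(t)\in I$, the decomposition \eqref{decomp} exists and
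\[
\|\xi(t)\|_{H^1}\le \ell^{\,C(1+ht/\ell)}\left(h^2+h^{-1}\epsilon_0\right),\qquad |Z(t)|\le C\left(h^3+h^{1/4}\epsilon_0\right).
\]
\end{thm}

Suppose that $\epsilon_0\le h^3$. On any fixed multiple of the Ehrenfest time, the fluctuation is then at most $h^2$ times a power of $\ell$. Moreover, for each $\gamma<2$ it is at most $h^\gamma$ for $t\le\delta_\gamma T_h$.

\begin{thm}\label{thm2}
Let $b_0$ be independent of time, with $\inf b_0>0$, and let $c_0>0$. There are $C,\delta,h_0>0$ with the following property. If $h\le h_0$ and $\epsilon_0\le\delta$, then for $0\le t\le\delta h^{-6}$ the decomposition \eqref{decomp} exists, $C^{-1}\le c(t)\le C$, and
\[
\|\xi(t)\|_{H^1}\le C\left(\epsilon_0+h^2+h^3t^{1/2}\right),\qquad |Z(t)|\le C\left(h^3+h\epsilon_0+\epsilon_0^2\right).
\]
\end{thm}

\begin{thm}\label{thm3}
Both time scales are optimal.
\begin{enumerate}
\item[(i)] There are a time-independent $b_0$, a constant $C$ and a sequence $h\to0$ with the following property. Let $4/3<\gamma<2$. For all small $h$ in the sequence there are initial data with $c_0=1$ and $\epsilon_0=h^3$ such that $\dist(u(t),M_s)>h^\gamma$ for some $t\le CT_h$. Until this first happens, $c$ stays in $[1/2,2]$.
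\item[(ii)] In Theorem \ref{thm2}, let $b_0$ be periodic and not constant, and let $u(0)=Q_{c_0}$ with $c_0>3b_0(0)$. Then there are $C,\kappa,\delta>0$ such that, for all small $h$,
\[
\dist(u(t),M_s)\ge\kappa h^3t^{1/2}\qquad\text{for } Ch^{-2}\le t\le\delta h^{-6}.
\]
\end{enumerate}
\end{thm}

At $t=\delta h^{-6}$ the lower bound in (ii) is a positive constant. So no modification of the parameter equations keeps a solitary wave close to this solution for times $h^{-\infty}$. By (i), positivity cannot be dropped from Theorem \ref{thm2}. Nor can stationarity, since the substitution $u(t,x)\mapsto u(t,x+\lambda t)$ replaces $b$ by $b(t,x+\lambda t)+\lambda$, which is positive for large $\lambda$.

We note the limits of these results. We treat only the cubic nonlinearity, which is the one example given in \cite{DJ}, and only a single wave and a single slow scale. Theorem \ref{thm1} requires a smaller $\epsilon_0$ than \cite{DJ}, and for $t=O(1/h)$ it is weaker than \cite{HPZ} by a power of $\ell$. The data in Theorem \ref{thm3}(i) are not exact solitary waves. We do not determine the time scale for stationary negative $b_0$.

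\begin{proof}[Sketch of Proof and Paper Organization]\renewcommand{\qedsymbol}{}
In Sections \ref{sec:mod} and \ref{sec:par} we correct the profile so that it solves \eqref{bkdv} up to a localized error of size $h^3$. Section \ref{sec:flux} estimates the radiation that reaches the wave from the right. In Section \ref{sec:lyap} we show that, near the wave, the fluctuation is controlled by this incoming radiation and by the error $h^3$, with no growth in time. The wave then acts as a known source for the linear flow, which we estimate in Section \ref{sec:lin}. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:bound}, and Theorem \ref{thm3} in Section \ref{sec:opt}. The appendix constructs the unstable mode used for Theorem \ref{thm3}(i).
\end{proof}

We compute with solutions in $H^\infty=\bigcap_kH^k$. The estimates pass to $H^1$ data by continuity of the flow, after slightly enlarging $I$. The letters $C$ and $\kappa$ denote large and small positive constants that depend only on $b_0$ and $I$, and $h$ is always small.

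\section{Modulation of Solutions}\label{sec:mod}

Fix a compact interval $I\subset(0,\infty)$ and put $\mu:=\frac15\sqrt{\min I}$. We write $y:=x-a$, $Q:=Q_c(y)$ and $L_c:=-\p_y^2+c-3Q^2$. We shall use the identities
\begin{equation}\label{ids}
L_cQ'=0,\quad L_c\p_cQ=-Q,\quad (yQ)'=2c\,\p_cQ,\quad L_c(c-Q^2)=c^2
\end{equation}
and the integrals $\int Q=\sqrt2\pi$, $\int Q^2=4\sqrt c$ and $\int y^2Q^2=\pi^2/(3\sqrt c)$. In particular,
\begin{equation}\label{matrix}
\ip{Q'}{yQ}=-2\sqrt c,\qquad \ip{\p_cQ}{Q}=c^{-1/2},\qquad \ip{Q'}{Q}=\ip{\p_cQ}{yQ}=0 .
\end{equation}

By \eqref{matrix} the implicit function theorem applies to the conditions \eqref{decomp}, as in \cite[Proposition 1]{DJ}. Thus if $c_*\in I$ and $\|u-Q_{c_*a_*}\|_{H^1}$ is small, there is a unique $(c,a)$ near $(c_*,a_*)$ for which \eqref{decomp} holds. It depends smoothly on $u$, and
\[
|c-c_*|+|a-a_*|+\|\xi\|_{H^1}\le C\|u-Q_{c_*a_*}\|_{H^1}.
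\]
Consequently $\|\xi\|_{H^1}\le C\dist(u,M_s)$ whenever $\xi$ is small and $c\in I$.

We write $\cO(r)$ for a function whose $j$-th derivative in $y$ is bounded by $C_jre^{-4\mu|y|}$, for every $j\ge0$.

\begin{lemma}\label{lem:Phi}
The equation $L_c\Phi_c=-\left(\frac12y^2+\frac{\pi^2}{24c}\right)Q$ has a unique even solution in $H^2$. Both $\Phi_c$ and $\p_c\Phi_c$ are $\cO(1)$, and
\[
\ip{\Phi_c}{Q}=\ip{\Phi_c}{yQ}=0,\qquad \int\Phi_c\,dy=-\sqrt2\pi c^{-2}.
\]
\end{lemma}

\begin{proof}
The kernel of $L_c$ is spanned by the odd function $Q'$, and the essential spectrum is $[c,\infty)$. So $L_c$ is invertible on even functions. The decay follows from variation of constants and the scaling $\Phi_c(y)=c^{-3/2}\Phi_1(\sqrt c\,y)$. Parity gives $\ip{\Phi_c}{yQ}=0$, and by \eqref{ids}
\[
\ip{\Phi_c}{Q}=-\ip{L_c\Phi_c}{\p_cQ}=\frac14\p_c\!\int y^2Q^2+\frac{\pi^2}{48c}\p_c\!\int Q^2=0 .
\]
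Finally, since $(c-Q^2)Q=Q''$,
\[
c^2\int\Phi_c=\ip{L_c\Phi_c}{c-Q^2}=-\int\Big(\frac{y^2}2+\frac{\pi^2}{24c}\Big)Q''=-\int Q .\qedhere
\]
\end{proof}

Define the corrected profile $q$ and the corresponding fluctuation $\eta$ by
\[
\beta(t):=b_{xx}(t,a(t)),\qquad q:=Q+\beta\Phi_c(y),\qquad \eta:=u-q=\xi-\beta\Phi_c .
\]
Then $\beta=O(h^2)$, the function $\eta$ is orthogonal to $Q$ and $yQ$, and
\begin{equation}\label{mass}
\int q\,dx=\sqrt2\pi-M(t),\qquad M:=\sqrt2\pi\beta c^{-2}.
\end{equation}
Let $v$ be the solution of \eqref{bkdv} with $v(0)=\xi(0)$, and set $z:=\eta-v$. Thus $\|v(0)\|_{H^1}\le C\epsilon_0$ and $z(0)=\cO(h^2)$. We measure $\eta$ and $v$ near the wave by
\[
n^2:=\int e^{-2\mu|y|}\eta^2,\qquad N^2:=\int e^{-2\mu|y|}(\eta^2+\eta_x^2),\qquad N_v^2:=\int e^{-2\mu|y|}(v^2+v_x^2).
\]

In Sections \ref{sec:flux} and \ref{sec:lyap} we work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
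c(t)\in I,\qquad \|\eta(t)\|_{H^1}+\|v(t)\|_{H^1}\le\varepsilon ,
\end{equation}
in one of the following two cases.
\begin{itemize}
\item[(G)] The coefficient $b_0$ is general, $\varepsilon=h^{3/4}$ and $T\le h^{-1}\ell^2$.
\item[(S)] The coefficient $b_0$ is stationary with $\inf b_0>0$, $\varepsilon$ is a small constant, and $T\le h^{-6}$.
\end{itemize}
In case (S), $\varepsilon$ is chosen after the constants $\nu,\theta,\alpha$ introduced below. We put $R:=h^{-1/2}$, and we fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.

\section{Evolution Equations for $\eta$, $a$ and $c$}\label{sec:par}

Substituting $u=q+\eta$ into \eqref{bkdv} gives
\begin{equation}\label{eta}
\dt\eta=\dx H_b'(\eta)+F,\qquad F:=-\dx(3q^2\eta+3q\eta^2)-G,\qquad G:=\dt q-\dx H_b'(q).
\end{equation}

\begin{prop}\label{prop:par}
If $c\in I$ and $\|\eta\|_{H^1}$ is small enough, then
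\[
|Z|\le C(h^3+hn+n^2),\qquad G=\cO(h^3+hn+n^2).
\]
\end{prop}

\begin{proof}
We expand $b$ about $x=a$ and use the equations for $Q$ and $\Phi_c$. This gives
\[
H_b'(q)=(b(t,a)-c)q+b_x(t,a)\,yQ-\frac{\pi^2\beta}{24c}Q+\cO(h^3).
\]
Also $\dt q=-\dot a\,q_y+\dot c\,\p_cq+\dot\beta\Phi_c$, with $|\dot\beta|\le Ch^3(1+|Z|)$. By \eqref{ode} and \eqref{ids},
\begin{equation}\label{G}
G=-Z_1Q'+Z_2\p_cQ+\cO(h^3+h^2|Z|).
\end{equation}
Let $\zeta$ be $Q$ or $yQ$. Differentiating $\ip\eta\zeta=0$ in time, we obtain
\[
\ip G\zeta=-\ip{\eta}{L_c\zeta'}-\ip{(\dot a+b-c)\eta}{\zeta'}
+\ip{3(q^2-Q^2)\eta+3q\eta^2+\eta^3}{\zeta'}+\dot c\ip\eta{\p_c\zeta}.
\]
The first term vanishes, because $L_c\zeta'$ is $0$ or $-2cQ$. The other terms are bounded by $C(h+|Z|+n)n$. Now \eqref{G} and \eqref{matrix} give
\[
|Z|\le C(h^3+hn+n^2)+C(h^2+n)|Z|.
\]
We absorb the last term and return to \eqref{G}.
\end{proof}

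Under \eqref{boot} it follows that $|\dot a|\le C$ and $|\dot c|\le C(h+\varepsilon^2)$, and that
\begin{align}
|\dot a+b(t,x)-c|&\le C(h|y|+h^2+\varepsilon^2),\label{speed}\\
|F|&\le Ce^{-4\mu|y|}\left(|\eta|+|\eta_x|+n+h^3\right).\label{F}
\end{align}

\section{Flux Estimates}\label{sec:flux}

By \eqref{speed}, radiation near the wave moves to the left relative to it. We use this first with a bounded weight and then with an exponential one. For a small constant $\nu\in(0,\mu]$ and for $d\ge0$, let
\[
\psi(y):=\frac2\pi\arctan e^{\nu y},\qquad \psi_d(y):=\psi(y+d).
\]
Then $\psi'=\frac\nu\pi\sech(\nu y)$, $|\psi''|\le\nu\psi'$ and $|\psi'''|\le\nu^2\psi'$. Moreover,
\begin{equation}\label{psi}
\psi_d'\le C(1-\psi_d),\qquad (1-\psi_d)+\frac{(1-\psi_d)^2}{\psi_d'}\le Ce^{-\nu(y+d)}.
\end{equation}

\begin{lemma}\label{lem:flux}
In case (G) we have $\int_0^tN_v^2\le C(1+ht)\sup_{[0,t]}\|v\|^2$.

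In case (S), for $g=v$ or $g=\eta$ and for $h\le h_0(d)$,
\begin{equation}\label{flux}
\frac{d}{dt}\int(1-\psi_d)\,e(g)\ge\kappa\int\psi_d'(g^2+g_x^2)-Ce^{-\nu d}\mathcal R_g-h^{12}.
\end{equation}
Here $\mathcal R_v=0$ and $\mathcal R_\eta=N^2+h^6$, and the constants $\kappa$ and $C$ do not depend on $d$.
\end{lemma}

\begin{proof}
In case (G) we use the identity
\[
\frac d{dt}\int\psi v^2=-3\int\psi'v_x^2-\int\left[(\dot a+b)\psi'-\psi'''-\psi b_x\right]v^2+\frac32\int\psi'v^4 .
\]
By \eqref{speed} and the boundedness of $|y|\psi'$, the bracket is at least $\kappa\psi'-Ch$. Hence the right side is at most $-\kappa N_v^2+Ch\|v\|^2$, and we integrate in time.

In case (S) put $p:=H_b'(g)=-g_{xx}+bg-g^3$. Then $g_t=p_x+F_g$, where $F_v=0$ and $F_\eta=F$. Since $\dt e(g)=pg_t+(g_xg_t)_x$, the left side of \eqref{flux} equals
\[
\int\psi_d'\left(\dot a\,e(g)+\tfrac12p^2-g_{xx}p\right)-\int\psi_d''g_xp+\int\left((1-\psi_d)p+\psi_d'g_x\right)F_g .
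\]
Let $\mathcal D:=\int\psi_d'(g^2+g_x^2+g_{xx}^2)$. After an integration by parts in the term $-2\psi_d'bgg_{xx}$, the first two integrals become
\[
\int\psi_d'\left[\tfrac32g_{xx}^2+\left(\tfrac32b+\tfrac12(\dot a+b)\right)g_x^2+\tfrac12b(\dot a+b)g^2\right]+O(\nu+h+\varepsilon^2)\,\mathcal D ,
\]
with an implied constant independent of $\nu$ and $d$. For $|y|\le R$ we have $\dot a+b\ge\frac12\min I$. For $|y|>R$ we have $\psi_d'\le e^{\nu(d-R)}$. So for small $\nu$ and $\varepsilon$ the last display is at least $2\kappa\mathcal D-h^{12}$. By \eqref{psi} and \eqref{F}, the integral containing $F_g$ is bounded in absolute value by
\[
\kappa\mathcal D+C\int e^{-\nu(y+d)}F_g^2\le\kappa\mathcal D+Ce^{-\nu d}\mathcal R_g .\qedhere
\]
\end{proof}

Next we show that $z$ is negligible well ahead of the wave. It satisfies
\begin{equation}\label{z}
\dt z=\dx\left(-z_{xx}+bz-fz\right)+F,\qquad f:=\eta^2+\eta v+v^2,\qquad |f|\le C\varepsilon^2 .
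\end{equation}

\begin{lemma}\label{lem:front}
There is a constant $\alpha\in(0,\nu)$ such that $r(t):=\|e^{\alpha y}z\|_{H^1(R\le|y|\le2R)}$ satisfies $\int_0^Tr^2\,dt\le h^{10}$.
\end{lemma}

\begin{proof}
Let $\theta>0$ be a small constant. Put $k:=h+\theta\chi(y/2R)$ in case (G), and $k:=\theta/b(x)$ in case (S). In both cases $0<k\le\mu$. Let $\phi:=\int_{a(t)}^xk\,dx'$.

The norms of $e^\phi\dx^jz$ are finite. This follows in the usual way \cite{Ka} from energy estimates for the linear equation \eqref{z} with the bounded weights $e^{2\phi}/(1+\epsilon e^{2\phi})$, as $\epsilon\to0$.

Multiply \eqref{z} by $e^{2\phi}z$ and integrate. By \eqref{F}, $|\int e^{2\phi}zF|\le C$. Using also $|fzz_x|\le kz_x^2+f^2z^2/(4k)$, we find
\begin{gather*}
\frac12\frac d{dt}\int e^{2\phi}z^2+2\int ke^{2\phi}z_x^2\le\int\Theta e^{2\phi}z^2+C,\\
\Theta:=\phi_t-bk+4k^3+6kk_x+k_{xx}+\tfrac12b_x+2kf+\frac{f^2}{4k}.
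\end{gather*}
In case (G),
\[
\Theta=-k(\dot a+b-4k^2-6k_x-2f)+O(h).
\]
The parenthesis is positive for $|y|\le4R$ by \eqref{speed}, and $k=h$ elsewhere. Hence $\Theta\le Ch$. In case (S),
\[
\phi_t-bk=-\theta\,\frac{\dot a+b(a)}{b(a)}\le-\kappa\theta .
\]
Hence $\Theta\le0$ if first $\theta$ and then $\varepsilon$ and $h$ are small. In either case Gronwall's inequality gives
\[
\int_0^T\!\!\int e^{2\phi}(z^2+kz_x^2)\,dx\,dt\le e^{C\ell^2}.
\]
There is a constant $\theta_0>0$ such that $k\ge\theta_0$ for $|y|\le2R$. Take $\alpha:=\min(\theta_0/4,\nu/2)$. The region $R\le y\le2R$ then contributes at most $Ce^{C\ell^2-\theta_0R}$ to $\int r^2$. By \eqref{boot}, the region $-2R\le y\le-R$ contributes at most $CTe^{-2\alpha R}$.
\end{proof}

\section{The Lyapunov Functionals}\label{sec:lyap}

We use two functionals, a weighted one near the wave and the energy. The first rests on the following theorem of Pego and Weinstein \cite{PW}, restated in \cite[Section 2]{MT}. Let $0<\alpha<\sqrt{c/3}$ and $\cA_c:=e^{\alpha y}\p_yL_ce^{-\alpha y}$. Then $\cA_c$ generates a $C_0$-semigroup on $L^2$. Zero is an eigenvalue of algebraic multiplicity two, and the corresponding spectral projection $P_c$ satisfies
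\begin{equation}\label{PW}
\|e^{t\cA_c}(1-P_c)\|_{L^2\to L^2}\le Ce^{-\kappa t},\qquad t\ge0 .
\end{equation}
The range of $P_c^*$ is spanned by $e^{-\alpha y}Q$ and $e^{-\alpha y}\int_{-\infty}^y\p_cQ=e^{-\alpha y}yQ/(2c)$. Therefore
\[
\|P_cw\|\le C\pi_c(w),\qquad \pi_c(w):=|\ip w{e^{-\alpha y}Q}|+|\ip w{e^{-\alpha y}yQ}| .
\]

\begin{lemma}\label{lem:B}
There are symmetric operators $B_c\ge\kappa$ on $L^2$, for $c\in I$, which are bounded on $L^2$ and on $H^1$ and depend smoothly on $c$, such that
\begin{equation}\label{B}
2\ip{B_cw}{\cA_cw}\le-\kappa\|w\|_{H^1}^2+C\pi_c(w)^2\qquad\text{for all } w\in H^3.
\end{equation}
\end{lemma}

\begin{proof}
Fix $c$ and let
\[
B^0:=\int_0^\infty(1-P_c)^*e^{t\cA_c^*}e^{t\cA_c}(1-P_c)\,dt .
\]
Then $B^0\ge0$ and $2\ip{B^0w}{\cA_cw}=-\|(1-P_c)w\|^2$.

Up to an operator of order one, $\cA_c$ is a Fourier multiplier whose real part is that of $3\alpha\p_y^2$. This has two consequences. First, Duhamel's formula gives $\|e^{t\cA_c^*}\|_{L^2\to H^1}\le Ct^{-1/2}$ for $t\le1$. Together with \eqref{PW}, this shows that $B^0$ maps $L^2$ boundedly into $H^1$. Second, $\ip w{\cA_cw}\le-3\alpha\|w_y\|^2+C\|w\|^2$. Hence $B^0+\epsilon$ satisfies \eqref{B} for a small $\epsilon>0$.

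Since $\|(\cA_{c'}-\cA_c)w\|\le C|c'-c|\|w\|_{H^1}$ and $|\pi_{c'}(w)-\pi_c(w)|\le C|c'-c|\|w\|$, the same operator satisfies \eqref{B} for all $c'$ near $c$. The inequality is preserved under convex combinations, so a finite partition of unity on $I$ completes the proof.
\end{proof}

\begin{prop}\label{prop:loc}
Let $w(t,y):=\chi(y/R)e^{\alpha y}z(t,a(t)+y)$. In both cases (G) and (S), for $0\le s\le t\le T$,
\begin{align}
\|w(t)\|^2&\le C\Big(h^4e^{-\kappa t}+h^6+\int_0^te^{-\kappa(t-t')}N_v^2\,dt'\Big),\label{loc1}\\
n(t)&\le C\big(h^2+\sup\nolimits_{[0,t]}\|v\|_{H^1}\big),\label{loc2}\\
\int_s^tN^2\,dt'&\le C\Big(h^4e^{-\kappa s}+h^6(1+t-s)+\int_0^tN_v^2\,dt'\Big).\label{loc3}
\end{align}
\end{prop}

\begin{proof}
We have $\eta=z+v$ and $\alpha\le\mu$, and $\eta$ is orthogonal to $Q$ and $yQ$. It follows that
\begin{equation}\label{compare}
n\le\|w\|+N_v+h^3,\qquad N\le C(\|w\|_{H^1}+N_v+h^3),\qquad \pi_c(w)\le C(N_v+h^3).
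\end{equation}
The terms $h^3$ bound the exponentially small contributions of the region $|y|\ge R$.

In the variables $(t,y)$, equation \eqref{z} reads
\begin{gather*}
\dt z=\p_y(L_cz+\mathcal Vz)-\p_y\left((3q^2+3q\eta)v\right)-G,\\
\mathcal V:=\dot a+b-c-f-3(q^2-Q^2)-3q\eta .
\end{gather*}
By \eqref{speed}, $|\mathcal V|\le C(h^{1/2}+\varepsilon)$ for $|y|\le2R$. The commutator with $\chi(y/R)$ is an operator of order two with coefficients supported in $R\le|y|\le2R$. Using Proposition \ref{prop:par} and \eqref{compare}, we obtain
\[
\|\dt w-\cA_cw\|_{H^{-1}}\le C\left((h^{1/2}+\varepsilon)\|w\|+N_v+h^3+r\right).
\]
Let $\Gamma:=\ip{B_cw}w$, which is comparable to $\|w\|^2$. Since $\dot c$ is small, Lemma \ref{lem:B} and \eqref{compare} give
\[
\dot\Gamma+\kappa\|w\|_{H^1}^2\le C\left(h^6+N_v^2+r^2\right),\qquad \Gamma(0)\le Ch^4 .
\]
Gronwall's inequality and Lemma \ref{lem:front} yield \eqref{loc1}, and \eqref{loc2} follows by \eqref{compare}. To get \eqref{loc3}, integrate the differential inequality over $[s,t]$ and bound $\Gamma(s)$ by \eqref{loc1}.
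\end{proof}

The second functional is
\[
\cE:=H_b(u)-H_b(q)-\ip{H_b'(q)}\eta=H_b(\eta)-\int\left(\tfrac32q^2\eta^2+q\eta^3\right).
\]

\begin{lemma}\label{lem:E}
We have $|\cE-H_b(\eta)|\le Cn^2$ and $\big|\dot\cE-\frac12\int b_t\eta^2\big|\le C(n^2+h^6)$.
\end{lemma}

\begin{proof}
The first bound is immediate. Differentiating the definition of $\cE$ gives
\[
\dot\cE=\frac12\int b_t\eta^2-\ip{H_b''(q)\dt q}\eta+\ip{\dx H_b'(q)}{H_b'(u)} .
\]
Insert $H_b'(u)=H_b'(q)+H_b''(q)\eta-3q\eta^2-\eta^3$ and use the antisymmetry of $\dx$. The result is
\[
\dot\cE=\frac12\int b_t\eta^2-\ip{H_b''(q)G}\eta-\ip{\dx H_b'(q)}{3q\eta^2+\eta^3}.
\]
The second bound now follows from Proposition \ref{prop:par}.
\end{proof}

\section{Growth of the Linear Flow}\label{sec:lin}

Let $\mathcal U(t,s)$ be the propagator of $\dt g=\dx(-g_{xx}+bg)$, and define
\[
\|g\|_*:=\|(h^2-\dx^2)^{-1/4}g\| .
\]

\begin{prop}\label{prop:lin}
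For $t\ge s$ we have $\|\mathcal U(t,s)g\|_*\le\ell^{\,C(1+h(t-s)/\ell)}\|g\|_*$.
\end{prop}

\begin{proof}
In the variables $\tau=ht$ and $X=hx$, the equation becomes
\[
U_\tau=\p_X(-h^2U_{XX}+b_0U),
\]
and $\|\cdot\|_*$ is a constant multiple of the $H^{-1/2}$ norm. All norms in this proof refer to $X$.

Let $\omega(k)$ be smooth, even and positive, with $\omega(k)=1/|k|$ for $|k|\ge1$. Let $\Omega$ be the corresponding Fourier multiplier, and put $\cK:=\Omega\p_X$. The derivative of $k\omega(k)$ has compact support. Hence the commutator $[\cK,b_0]$ has the integral kernel
\[
K(X-X')\,\frac{b_0(\tau,X)-b_0(\tau,X')}{X-X'},
\]
where $K$ is a Schwartz function. By Schur's test, $[\cK,b_0]$ is bounded from $H^{-4}$ to $H^4$, uniformly in $\tau$. The dispersive term is antisymmetric and commutes with $\Omega$, so
\begin{equation}\label{comm}
\frac d{d\tau}\ip{\Omega U}U=\ip{[\cK,b_0]U}U\le C\|U\|_{H^{-4}}^2 .
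\end{equation}
In particular, the $H^{-1/2}$ norm of $U$ grows at most like $e^{C\tau}$.

We improve this by estimating $\|U\|_{H^{-4}}$ through duality. Fix $\tau_0<\tau_1$ and let $\Delta:=\tau_1-\tau_0$. Solve $Y_\tau=b_0Y_X$ backwards from a datum $Y(\tau_1)=Y_1$ with $\|Y_1\|_{H^4}=1$. On $[\tau_0,\tau_1]$, energy estimates give $\|Y\|_{H^4}\le Ce^{C\Delta}$.

Moreover, $Y(\tau)$ is the composition of $Y_1$ with a diffeomorphism that moves each point by at most $C\Delta$. The preimage of a unit interval therefore has length at most $1+C\Delta$, and
\[
\|Y(\tau)\|^2\le(1+C\Delta)\sum_{j\in\mathbb Z}\sup_{[j,j+1]}Y_1^2\le C(1+\Delta).
\]
Writing $\p_X=\cK\Omega^{-1}$, we also have
\[
\Big|\frac d{d\tau}\ip{\Omega^{-1}Y}Y\Big|=\left|\ip{[\cK,b_0]\Omega^{-1}Y}{\Omega^{-1}Y}\right|\le C\|Y\|^2 .
\]
Hence $\|Y(\tau_0)\|_{H^{1/2}}\le C(1+\Delta)$. Since $\frac d{d\tau}\ip UY=h^2\ip U{Y_{XXX}}$, we conclude that
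\[
\|U(\tau_1)\|_{H^{-4}}\le C\left(1+\Delta+h^2e^{C\Delta}\right)\|U(\tau_0)\|_{H^{-1/2}} .
\]
Choose $\delta_1>0$ so that $h^2e^{C\Delta}\le1$ for $\Delta\le\delta_1\ell$. Inserting the last estimate into \eqref{comm} gives
\[
\|U(\tau_1)\|_{H^{-1/2}}\le C(1+\Delta)^{3/2}\|U(\tau_0)\|_{H^{-1/2}}\qquad\text{for }\Delta\le\delta_1\ell .
\]
Iterating over intervals of length $\delta_1\ell$ proves the proposition.
\end{proof}

\section{Bounds on the Fluctuation}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that \eqref{boot} holds, in case (G), on $[0,t]$ with $t\le\delta T_h$. Let $\Lambda:=\ell^{1+ht/\ell}$. Powers of $\Lambda$ absorb constants and powers of $\ell$ and of $1+ht$. Since $\Lambda\le\ell h^{-\delta}$, each of the finitely many powers $\Lambda^C$ below is at most $h^{-1/8}$ when $\delta$ is small.

The Fourier transform gives the inequalities
\begin{gather*}
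\|g\|_*\le h^{-1/2}\|g\|,\qquad \|g\|_*\le C\ell^{1/2}(\|g\|_{L^1}+\|g\|),\\
\|\dx g^3\|_*\le C\|g\|_{H^1}^3,\qquad \|g\|^2\le C\|g\|_*^{4/3}\|g\|_{H^1}^{2/3}.
\end{gather*}
For $g=v$ or $\eta$, let $D_g$ and $K_g$ be the suprema over $[0,t]$ of $\|g\|_{H^1}$ and $\|g\|_*$. By \eqref{boot}, $h^{-1}D_g^3\le h^{1/2}D_g$.

We begin with $v$. Duhamel's formula and Proposition \ref{prop:lin} give
\[
K_v\le\Lambda^C\left(h^{-1/2}\epsilon_0+h^{1/2}D_v\right).
\]
The identity for $\frac d{dt}H_b(v)$ gives $D_v^2\le C\epsilon_0^2+C(1+ht)K_v^{4/3}D_v^{2/3}$, and so $D_v\le C\epsilon_0+\Lambda^CK_v$. We combine the two bounds, absorb the term $\Lambda^Ch^{1/2}D_v$, and apply Lemma \ref{lem:flux}. This yields
\begin{equation}\label{Dv}
D_v\le\Lambda^Ch^{-1/2}\epsilon_0,\qquad \int_0^tN_v^2\le\Lambda^Ch^{-1}\epsilon_0^2 .
\end{equation}

Put $\rho:=h^2+h^{-1}\epsilon_0$. By \eqref{loc3}, $\int_0^tN^2\le\Lambda^Ch^4+\Lambda^Ch^{-1}\epsilon_0^2\le\Lambda^C\rho^2$. If $t>\ell^2$, then \eqref{loc3} with $s=\ell^2$ gives the better bound $\int_{\ell^2}^tN^2\le\Lambda^Ch\rho^2$. The Cauchy--Schwarz inequality, applied separately before and after time $\ell^2$, shows that
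\[
\int_0^tN\le\Lambda^C\rho .
\]
By \eqref{F}, $\|F\|_*\le C\ell^{1/2}(N+h^3)$. Also $\|\eta(0)\|_*\le C(h^{-1/2}\epsilon_0+\ell^{1/2}h^2)$. Duhamel's formula for \eqref{eta} therefore gives
\[
K_\eta\le\Lambda^C\left(\rho+h^{1/2}D_\eta\right).
\]
Since $\|\eta\|_{H^1}^2\le C(\cE+C\|\eta\|^2)$, Lemma \ref{lem:E} gives
\[
D_\eta^2\le\Lambda^C\rho^2+C(1+ht)K_\eta^{4/3}D_\eta^{2/3}.
\]
As before, we conclude that $D_\eta\le\Lambda^C\rho$.

Thus $D_\eta+D_v\le4h^{7/8}$, which improves on \eqref{boot}. By continuity, \eqref{boot} holds up to time $\delta T_h$ or until $c$ leaves $I$. The bound on $\xi=\eta+\cO(h^2)$ follows. Finally, \eqref{loc2} and \eqref{Dv} give $n\le C(h^2+h^{-5/8}\epsilon_0)\le Ch$, and Proposition \ref{prop:par} gives the bound on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $E(a,c):=2\sqrt c\,(b(a)-c/3)$, so that $H_b(Q_{ca})=E(a,c)+O(h^2)$, and put $E_0:=E(a_0,c_0)$. We first choose $I=[c_-,c_+]$, with $c_0$ in its interior, so that $|E(a,c_\pm)-E_0|$ has a positive lower bound independent of $a$ and $h$. Any large $c_+$ will do. For small $c_-$ we have
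\[
\sqrt{c_-}\inf b_0\le E(a,c_-)\le2\sqrt{c_-}\sup b_0 .
\]
If $c_0\ge3\sup b_0$, then $E_0\le0$ and any small $c_-$ will do. To treat all $c_0$ uniformly in $a_0$, note that $E$ is increasing in $c$ for $c<b(a)$ and decreasing for $c>b(a)$. Choose $c_1\in(0,c_0)$ so small that $c_1<\inf b_0$. Then choose $c_2\in(0,c_1)$ so small that $8\sqrt{c_2}\sup b_0\le\sqrt{c_1}\inf b_0$. The ranges of $E(\cdot,c_1)$ and $E(\cdot,c_2)$ are separated by a gap of fixed length. So at least one of them is at a fixed distance from $E_0$, and we take $c_-$ to be the corresponding $c_j$. Only these two intervals $I$ occur, so the constants below do not depend on $a_0$.

Suppose that \eqref{boot} holds, in case (S), on $[0,t]$ with $t\le\delta h^{-6}$. Since $\inf b_0>0$, the energy $H_b(g)$ is comparable to $\|g\|_{H^1}^2$ for small $g$. Conservation of $H_b(v)$ gives $\|v\|_{H^1}\le C\epsilon_0$. Then \eqref{flux} with $g=v$ and $d=0$ gives $\int_0^tN_v^2\le C(\epsilon_0^2+h^6)$. By Proposition \ref{prop:loc},
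\begin{equation}\label{nS}
n\le C(\epsilon_0+h^2),\qquad \int_0^tN^2\le C\left(\epsilon_0^2+h^4+h^6t\right).
\end{equation}
Since $b_t=0$, Lemma \ref{lem:E} yields
\[
\|\eta(t)\|_{H^1}^2\le C\left(\cE(t)+Cn(t)^2\right)\le C\left(\epsilon_0^2+h^4+h^6t\right).
\]
For small $\delta$ and $h$ this improves the norm bound in \eqref{boot}. Conservation of $H_b(u)$ gives
\begin{equation}\label{drift}
|E(a(t),c(t))-E_0|\le C(\delta^{1/2}+h^2),
\end{equation}
so $c$ cannot reach $c_\pm$. By continuity, the estimates hold on $[0,\delta h^{-6}]$. The bound on $Z$ follows from \eqref{nS} and Proposition \ref{prop:par}.
\end{proof}

\section{Optimality of the Time Scales}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Take $b_0$, $h$, $\sigma$ and $V$ from Proposition \ref{prop:mode} in the appendix, and set $Y(x):=V(-hx)$. Since $b_0$ is even,
\[
Y_{xxx}-bY_x=h\sigma Y .
\]
This equation and interpolation give $\|Y\|_{H^1}\le C\|Y\|$. We normalize $\|Y\|_{H^1}=1$. For any solution of \eqref{bkdv},
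\begin{equation}\label{grow}
\frac d{dt}\ip uY=h\sigma\ip uY+\ip{u^3}{Y_x}.
\end{equation}
Let $u(0)=Q_1(\cdot-a_0)+h^3Y$, where $a_0$ is large depending on $h$, and let $T:=4\ell/(h\sigma)\le CT_h$.

Suppose that $\dist(u,M_s)\le h^\gamma$ on $[0,t]$, with $t\le T$. While $c\in[1/2,2]$ we have $\|\xi\|_{H^1}\le Ch^\gamma$, and Proposition \ref{prop:par} gives $|\dot a|\le C$ and $|Z|\le h^2$. Thus $a\ge a_0-CT$. For large $a_0$ it follows that $b_x(a)=0$ and $\int Q_{ca}(|Y|+|Y_x|)\le h^6$. In particular $|\dot c|\le h^2$, so $c$ stays in $[1/2,2]$ on $[0,t]$. We also obtain $|\ip{u^3}{Y_x}|\le Ch^{3\gamma}$.

Since $3\gamma-1>3$ and $\sigma\ge1/\ell$, equation \eqref{grow} gives
\[
e^{-h\sigma t}\ip{u(t)}Y\ge h^3\|Y\|^2-h^6-Ch^{3\gamma-1}\sigma^{-1}\ge\kappa h^3 .
\]
For $t=T$ this says $\ip{u(T)}Y\ge\kappa/h$, which contradicts $\|u(T)\|\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
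Here $v=0$ and $z=\eta$. We first show that conservation of $\int u$ forces radiation past the point $y=-d$. We then show that this radiation accumulates energy behind the wave. The constant $d$ will be large, and only constants written $C_d$ depend on it.

Since $E_0<0$, estimate \eqref{drift} with $\delta$ small keeps $E$ negative. Thus $c>3b(a)$, and so $\dot a\ge\inf b_0$. The periodic function $b_0''$ has mean zero and is not identically zero, so it takes both signs. Hence there is $C_1$ such that every interval $J\subset[h^{-1},\delta h^{-6}]$ of length $C_1/h$ contains times $t',t''$ with
\begin{equation}\label{osc}
|M(t'')-M(t')|\ge\kappa h^2 ,
\end{equation}
where $M$ is defined in \eqref{mass}.

Let $\tilde\psi:=\psi_d(y)\chi(y/R)$, $m(t):=\int\tilde\psi\eta$ and $\cN^2:=\int\psi_d'\eta^2$. Since $\alpha<\nu$, the function $\psi_de^{-\alpha y}$ lies in $L^2$. So \eqref{loc1} gives $|m|\le C_d\|w\|\le C_dh^3$ for $t\ge h^{-1}$. By \eqref{eta},
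\[
\dot m=\int\left[\tilde\psi'''-(\dot a+b-\eta^2)\tilde\psi'\right]\eta+\int F+\int(\tilde\psi-1)F .
\]
The first integral is bounded by $C\cN+C_dr$. The second equals $-\frac d{dt}\int q=\dot M$. By \eqref{psi} and \eqref{F}, the third is bounded by $Ce^{-\nu d}(N+h^3)$ for $h\le h_0(d)$.

The Cauchy--Schwarz inequality, \eqref{loc3} and Lemma \ref{lem:front} give $\int_JN\le Ch^2$ and $\int_Jr\le h^3$. Integrating between $t'$ and $t''$ and using \eqref{osc}, we obtain
\[
\kappa h^2\le C\int_J\cN\,dt+Ce^{-\nu d}h^2+C_dh^3 .
\]
For large $d$ and small $h$, this implies $\int_J\cN^2\ge\kappa h^5$. Summing over disjoint intervals $J$ gives
\[
\int_0^t\cN^2\ge\kappa h^6t\qquad\text{for }t\ge h^{-2},
\]
with $\kappa$ independent of $d$.

Now integrate \eqref{flux} with $g=\eta$. Using $e(\eta(0))\ge0$ and \eqref{nS}, we find for $h^{-2}\le t\le\delta h^{-6}$ that
\[
C\|\eta(t)\|_{H^1}^2\ge\int(1-\psi_d)\,e(\eta(t))\ge\kappa h^6t-Ce^{-\nu d}h^6t-h^{12}t .
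\]
We fix $d$ large and obtain $\|\eta(t)\|_{H^1}\ge\kappa h^3t^{1/2}$. Since $C\dist(u,M_s)\ge\|\xi\|_{H^1}\ge\|\eta\|_{H^1}-Ch^2$, the claim follows.
\end{proof}

\appendix
\section{An Unstable Mode of the Linear Flow}

Let $b_0(X)$ be smooth, even, and nondecreasing on $[0,\infty)$, with $b_0(X)=X-1$ on $[\frac12,\frac32]$ and $b_0=1$ on $[3,\infty)$. All other notation introduced in this appendix is local to it.

\begin{prop}\label{prop:mode}
There are $\kappa_0>0$ and a sequence $h\to0$ along which the equation
\begin{equation}\label{V}
h^2V'''-b_0V'+\sigma V=0
\end{equation}
has a nonzero real solution $V\in H^\infty$, for some $\sigma$ with $\kappa_0\ell^{-1}\log\ell\le\sigma\le\frac12\sup|b_0'|$.
\end{prop}

\begin{proof}
Solutions of \eqref{V} satisfy the identities
\begin{align}
\left[h^2\left(VV''-\tfrac12V'^2\right)-\tfrac12b_0V^2\right]'&=-\left(\sigma+\tfrac12b_0'\right)V^2,\label{I1}\\
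\left[\tfrac12h^2V''^2-\tfrac12b_0V'^2+\sigma VV'\right]'&=\left(\sigma-\tfrac12b_0'\right)V'^2.\label{I2}
\end{align}
For a solution in $H^\infty$, integrating \eqref{I1} over $\R$ gives the upper bound on $\sigma$.

\emph{Step 1: an Evans function.} For $\sigma>0$, the polynomial $h^2\lambda^3-\lambda+\sigma$ has one negative root $-\varrho$ and two roots with positive real part. Let $V$ be the solution that equals $e^{-\varrho X}$ for $X\ge3$, and put
\[
D(h,\sigma):=\sigma V(0)^2-2h^2V'(0)V''(0).
\]
This is a continuous function. With $Y(X):=V(-X)$, differentiation shows that $h^2(Y'V''-Y''V')+\sigma YV$ is constant. At $X=0$ it equals $D$.

For $X\le-3$ we have $Y=e^{\varrho X}$ and $V=\gamma_0e^{-\varrho X}+\tilde V$, where $\tilde V$ decays exponentially at $-\infty$. Letting $X\to-\infty$ gives $D=\gamma_0(2h^2\varrho^3+\sigma)$. So $D=0$ implies $V\in H^\infty$. It therefore suffices to show that $D>0$ for large $\sigma$, and that $D<0$ at $\sigma=\kappa_0\ell^{-1}\log\ell$ along a sequence $h\to0$.

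\emph{Step 2: large $\sigma$.} Let $\sigma>\frac12\sup|b_0'|$, and integrate \eqref{I1} and \eqref{I2} over $[0,\infty)$. At $X=0$, the bracket in \eqref{I1} is then positive and the bracket in \eqref{I2} is negative. Since $b_0(0)<0$, the latter gives $VV'<0$ at $X=0$.

If $V'V''\le0$ there, then $D>0$. Otherwise $VV''<0$, and the former gives
\[
h^2\left(|VV''|+\tfrac12V'^2\right)<\tfrac12|b_0(0)|V^2 .
\]
Hence $2h^2|V'V''|\le h^{-1}|b_0(0)|^{3/2}V^2$, and $D>0$ once $\sigma$ is large enough.

\emph{Step 3: the turning point.} From now on $\sigma$ is small. The inequalities $V>0$, $V'<0$, $V''>0$ hold for $X\ge3$. Where $b_0\ge0$ they imply $V'''<0$, so they persist down to $X=1$.

We pass to the variable $s:=(1-X)h^{-2/3}$, and put $s_1:=h^{-2/3}$ and $p(s):=-h^{-2/3}b_0(X)$. Primes now denote derivatives in $s$. Then
\[
V'''+pV'=\sigma V,\qquad D=\left(\sigma V^2+2V'V''\right)(s_1).
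\]
We have $p=s$ for $|s|\le s_1/2$. On $[1,s_1]$ we have $\kappa s\le p\le Cs$, $|p'|\le C$ and $|p''|\le C/s$.

For $s\le0$ the functions $V$, $V'$ and $V''$ are positive. Integrating \eqref{I1} over $X\ge1$ gives
\[
V(0)V''(0)\ge\frac12\int_{-1}^0V^2\,ds .
\]
If $V'(0)\le V(0)/2$, then convexity gives $V\ge V(0)/2$ on $[-1,0]$, and so $V''(0)\ge V(0)/8$. In all cases, therefore, $V(0)\le8(V'(0)+V''(0))$.

Multiply $V$ by a positive constant so that $V'(0)+V''(0)=1$. Then $V$, $V'$ and $V''$ are bounded on $[0,1]$. The two solutions of $g''+sg=0$ with data $(1,0)$ and $(0,1)$ at $s=0$ both exceed $4/5$ at $s=1$, as their power series show. Hence $V'(1)\ge\frac45-C\sigma$.

\emph{Step 4: the oscillatory region.} On $[1,s_1]$ define $P:=V''$, $S:=V+P/p$ and $W:=V'-\sigma S/p$. A computation gives
\begin{gather*}
S'=\frac{\sigma S}p-\frac{(p'+\sigma)P}{p^2},\qquad P'=-pW-\frac{\sigma P}p,\\
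W'=P+\frac{\sigma(p'-\sigma)S}{p^2}+\frac{\sigma(p'+\sigma)P}{p^3}.
\end{gather*}
Write $p^{1/4}W=A\sin\vartheta$ and $p^{-1/4}P=A\cos\vartheta$. By Step 3, $\frac12\le A(1)\le C$ and $|S(1)|\le C$, and we may take $\vartheta(1)\in(0,\pi)$. As long as $\sigma|S|\le s^{1/2}A$, the system gives
\begin{gather*}
\vartheta'=\sqrt p+O(s^{-1}),\qquad \frac{A'}A=-\frac{p'}{4p}\cos2\vartheta+O\left(\sigma s^{-1}+s^{-5/4}\right),\\
|S'|\le\frac{C\sigma|S|}{s}+\frac{CA}{s^{7/4}} .
\end{gather*}
By the first of these relations,
\[
\frac{p'}{4p}\cos2\vartheta=\Big(\frac{p'\sin2\vartheta}{8p^{3/2}}\Big)'+O(s^{-5/2}).
\]
Hence $|\log A|\le C+C\sigma\log s$. Gronwall's inequality then gives $|S|\le Cs^{C\sigma}$, and so $|S|/A\le Cs^{C\sigma}$. For small $\sigma$ this improves the assumption $\sigma|S|\le s^{1/2}A$. All these bounds therefore hold up to $s_1$.

\emph{Step 5: the sign of $D$.} Since $V=S-P/p$ and $V'=W+\sigma S/p$, we obtain at $s=s_1$
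\[
\frac D{A^2}=\sin2\vartheta+O\left(\sigma h^{-C\sigma}\right).
\]
Take $\sigma=\kappa_0\ell^{-1}\log\ell$ with $C\kappa_0<1$. The error term is then $O(\ell^{C\kappa_0-1}\log\ell)$, which tends to zero. The angle
\[
\vartheta(s_1)=h^{-1}\int_0^1|b_0|^{1/2}\,dX+O(\ell)
\]
is continuous in $h$ and tends to infinity as $h\to0$. So $\sin2\vartheta(s_1)=-1$ along a sequence $h\to0$, and $D<0$ for all small $h$ in this sequence.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CJ} S. Corley and T. Jacobson, Black hole lasers, \emph{Phys. Rev. D} 59 (1999), 124011.
\bibitem{CP} A. Coutant and R. Parentani, Black hole lasers, a mode analysis, \emph{Phys. Rev. D} 81 (2010), 084042.
\bibitem{CW} A. Coutant and S. Weinfurtner, Low frequency analogue Hawking radiation: the Korteweg--de Vries model, arXiv:1707.09651.
\bibitem{DJ} S. I. Dejak and B. L. G. Jonsson, Long-time dynamics of variable coefficient mKdV solitary waves, \emph{J. Math. Phys.} 47 (2006), 072703; arXiv:math-ph/0503016.
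\bibitem{DS} S. I. Dejak and I. M. Sigal, Long-time dynamics of KdV solitary waves over a variable bottom, \emph{Comm. Pure Appl. Math.} 59 (2006), 869--905.
\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Solitary wave dynamics in an external potential, \emph{Comm. Math. Phys.} 250 (2004), 613--642.
\bibitem{Ho11} J. Holmer, Dynamics of KdV solitons in the presence of a slowly varying potential, \emph{Int. Math. Res. Not.} (2011); arXiv:1001.1583.
\bibitem{Ho17} J. Holmer, Dynamics of mKdV solitons under perturbation, AMS meeting abstract 1126-35-410 (2017).
\bibitem{HM} J. Holmer and N. Malik, Effective dynamics of gray solitons in a slowly varying momentum field, arXiv:2611.40193.
\bibitem{HPZ} J. Holmer, G. Perelman and M. Zworski, Effective dynamics of double solitons for perturbed mKdV, \emph{Comm. Math. Phys.} 305 (2011), 363--425; arXiv:0912.5122.
\bibitem{HZ} J. Holmer and M. Zworski, Soliton interaction with slowly varying potentials, \emph{Int. Math. Res. Not.} (2008); arXiv:0709.0478.
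\bibitem{Ka} T. Kato, On the Cauchy problem for the (generalized) Korteweg--de Vries equation, in \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.
\bibitem{KN} D. J. Kaup and A. C. Newell, Solitons as particles, oscillators, and in slowly changing media: a singular perturbation theory, \emph{Proc. Roy. Soc. London A} 361 (1978), 413--446.
\bibitem{MM} Y. Martel and F. Merle, Asymptotic stability of solitons of the subcritical gKdV equations revisited, \emph{Nonlinearity} 18 (2005), 55--80.
\bibitem{Mi} T. Mizumachi, Asymptotic stability of lattice solitons in the energy space, \emph{Comm. Math. Phys.} 288 (2009), 125--144.
\bibitem{MT} T. Mizumachi and N. Tzvetkov, $L^2$-stability of solitary waves for the KdV equation via Pego and Weinstein's method, \emph{RIMS K\^oky\^uroku Bessatsu} B49 (2014), 33--63; arXiv:1403.5321.
\bibitem{Mu1} C. Mu\~noz, Soliton dynamics for generalized KdV equations in a slowly varying medium, \emph{Anal. PDE} 4 (2011), 573--638.
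\bibitem{Mu2} C. Mu\~noz, Inelastic character of solitons of slowly varying gKdV equations, \emph{Comm. Math. Phys.} 314 (2012), 817--852.
\bibitem{PW} R. L. Pego and M. I. Weinstein, Asymptotic stability of solitary waves, \emph{Comm. Math. Phys.} 164 (1994), 305--349.
\end{thebibliography}

\end{document}
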